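\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\su}[1]{\langle #1\rangle}

\title{The twisted coarse Baum--Connes conjecture for relatively
hyperbolic groups: a short proof}
\author{Claude}
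\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng and Toyota proved that a finitely generated relatively hyperbolic group
satisfies the twisted coarse Baum--Connes conjecture with respect to stable
coarse algebras exactly when all its peripheral subgroups do. We give a short
proof that uses only ordinary $K$-theory and the hyperbolicity of the cusped
graph. One covering of the group at each scale and one explicit homotopy on a
cube take the place of controlled $K$-theory, decomposition complexity and
permanence under subspaces.
\end{abstract}

\tableofcontents

\section{Introduction}

For a metric space $X$ of bounded geometry, the coarse Baum--Connes conjecture
predicts that the assembly map
\[
\mu\colon KX_*(X)\to K_*(C^*(X))
\]
is bijective. Yu proved it for spaces of finite asymptotic dimension
\cite{Yu98}, and later for spaces that embed coarsely in Hilbert space
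\cite{Yu00}. In order to treat group extensions, Deng and Guo \cite{DGu24}
introduced a twisted version, whose coefficients are algebras of functions on
$X$ invariant under partial translations. Deng and Toyota \cite{DT25} singled
out the class of \emph{stable} coefficients.

Several large-scale properties pass from peripheral subgroups to a relatively
hyperbolic group. Osin \cite{Osi05} showed this for finite asymptotic
dimension, Ozawa \cite{Oza06} for property~A, and Dadarlat and Guentner
\cite{DG07} for coarse embeddability. Fukaya and Oguni \cite{FO12} showed it for
the coarse Baum--Connes conjecture, assuming that the peripheral subgroups have
cocompact universal spaces for proper actions. The twisted conjecture needs no
such assumption.

\begin{theorem}[Deng--Toyota \cite{DT25}]\label{main}
Suppose that the finitely generated group $G$ is hyperbolic relative to
subgroups $H_1,\dots,H_N$. The twisted coarse Baum--Connes conjecture with
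respect to all stable coarse algebras holds for $G$ if and only if it holds for
every $H_i$.
\end{theorem}

The proof in \cite{DT25} first shows that the conjecture passes to arbitrary
subspaces. It then applies the controlled Mayer--Vietoris sequence of
\cite{GWY24} in two inductions, one over the decomposition complexity of the
relative Cayley graph and one over the radius of its balls. Both inductions
rest on geometric results of \cite{Osi05}.

The purpose of this paper is to give a direct proof. It has two main steps.
\begin{enumerate}[(1)]
\item At every scale, $G$ is covered by a fixed number of families of disjoint
sets. Each set is either bounded or at bounded Hausdorff distance from a
\emph{whole} peripheral coset, and overlaps are bounded (Lemma~\ref{cover}).
Consequently we never have to consider general subspaces of the $H_i$.
\item Given $m$ such families, choose slowly varying functions
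$h_1,\dots,h_m$ subordinate to them, with $\max_i h_i=1$. The single formula
\[
f\otimes b\longmapsto
f\bigl((1-\lambda h_1)q_1,\dots,(1-\lambda h_m)q_m\bigr)\,b,
\qquad 0\le\lambda\le1,
\]
kills the $K$-theory of the $m$-fold suspension of the obstruction algebra
(Theorem~\ref{vanishing}). No Mayer--Vietoris boundary map or induction on the
covering is involved.
\end{enumerate}
From \cite{DT25} we use only the definitions. The outside input is elementary
$K$-theory and the standard description of relative hyperbolicity recalled in
Theorem~\ref{cusped}.

The closest precedent for step (2) is the vanishing theorem of Willett
\cite{Wil21}, which treats two subalgebras and one almost central element by
means of approximate boundary classes. Our formula is a several-variable form
of the Connes--Higson construction \cite{CH90}. Sequences modulo initial
segments are used for decomposition arguments in \cite{BEKW19}, and function
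algebras with conditions on faces appear in \cite{Naa18}. Step (1) runs the
annulus argument of Gromov and Roe \cite{Roe05} in the cusped graph. Related
uses of cusped spaces occur in \cite{DY05,FO12}, and the separation into
peripheral and bounded sets resembles the covers of Bartels \cite{Bar17}. For
free products, a decomposition that avoids passing to subspaces is given in
\cite{DT26}. The telescoping sum and the swindle in Section~\ref{sec:conj} are
variants of Yu's \cite{Yu97,Yu98}, and the idea of absorbing many copies of a
space into the coefficients comes from \cite{Zha24,DT25}.

The sections are arranged as follows. Section~\ref{sec:conj} recalls the
conjecture and proves the two permanence properties we need.
Section~\ref{sec:van} contains the vanishing theorem. In
Section~\ref{sec:rel} we state two geometric lemmas and deduce
Theorem~\ref{main}, and in Section~\ref{sec:proofs} we prove these lemmas.

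\section{The twisted coarse Baum--Connes conjecture and its obstruction
algebra}\label{sec:conj}

In this section we express the conjecture as the vanishing of the $K$-theory of
one algebra, and show that this vanishing passes to coarse retracts and to
families of copies. Throughout, $\cH$ is a separable infinite-dimensional
Hilbert space and $\cK=\cK(\cH)$.

\subsection{Twisted Roe algebras and the conjecture}\label{sec:def}

Let $X$ be a finitely generated group with a left-invariant word metric. A
\emph{partial translation} is a bijection between subsets of $X$ that moves
points a bounded distance.

\begin{definition}[\cite{DT25}]\label{stable}
Let $\cA$ be a $C^*$-algebra. A \emph{stable coarse $X$-algebra} is a
$C^*$-subalgebra $\Gamma\subset\ell^\infty(X,\cK\otimes\cA)$ such that:
\begin{enumerate}[(1)]
\item for each $x$, the values $f(x)$, $f\in\Gamma$, are dense in
$\cK\otimes\cA$;
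\item if $f\in\Gamma$ and $v$ is a partial translation, then $f\circ v$,
extended by zero, is in $\Gamma$;
\item $\Gamma$ is a bimodule over $\ell^\infty(X,B(\cH))$;
\item if $f\in\Gamma$ and $k\in\cK$, then
$x\mapsto(\psi\otimes\mathrm{id})(k\otimes f(x))$ is in $\Gamma$, where
$\psi\colon\cK\otimes\cK\to\cK$ is a fixed isomorphism.
\end{enumerate}
\end{definition}

Condition (4) follows from (3). Indeed, $\psi$ is implemented by a unitary, so
for $k$ of rank one the function in (4) is $afb$ with $a,b\in B(\cH)$.

For $s\ge1$, let $P_s(X)$ be the Rips complex with its spherical path metric.
As its countable dense subset we take the set $Z_s$ of points with rational
barycentric coordinates. Choose a partition of $P_s(X)$ into uniformly bounded
Borel sets $B_x\ni x$ with nonempty interior, and a unitary
$U\colon\ell^2(Z_s)\otimes\cH\to\ell^2(X)\otimes\cH$ that carries
$\ell^2(B_x\cap Z_s)\otimes\cH$ onto $\delta_x\otimes\cH$. The algebraic twisted
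Roe algebra $\mathbb C[P_s(X);\Gamma]$ consists of the locally compact, finite
propagation operators $T$ on $\ell^2(Z_s)\otimes\cH\otimes\cA$ such that
$x\mapsto(UTU^*)_{x,v(x)}$ is in $\Gamma$ for every partial translation $v$.
A partial translation is a finite union of restrictions of right translations.
So, writing $(u_g\xi)(x)=\xi(xg)$, we have $T\in\mathbb C[P_s(X);\Gamma]$ if and
only if
\begin{equation}\label{fourier}
UTU^*=\sum_g f_gu_g\quad\text{(a finite sum) with all } f_g\in\Gamma .
\end{equation}

The localization algebra $C^*_L(P_s(X);\Gamma)$ is the sup-norm completion of
the bounded, uniformly continuous paths $(T_t)_{t\ge1}$ in
$\mathbb C[P_s(X);\Gamma]$ whose propagation tends to $0$. Evaluation at $t=1$
maps it onto the completion of $\mathbb C[P_s(X);\Gamma]$, with kernel
$C^*_{L,0}(P_s(X);\Gamma)$. The twisted assembly map is induced by evaluation,
in the limit $s\to\infty$. By the six-term sequence, it is an isomorphism if and
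only if
\begin{equation}\label{conj}
\varinjlim_s K_*\bigl(C^*_{L,0}(P_s(X);\Gamma)\bigr)=0 .
\end{equation}
The conjecture in Theorem~\ref{main} is that \eqref{conj} holds for all $\cA$
and all stable $\Gamma$.

\subsection{The obstruction algebra}

By a \emph{space} we mean a countable set $X$ with a metric, possibly taking
the value $\infty$, whose balls are finite. Balls $B(x,r)$ and neighbourhoods
$N_r(F)$ are closed. Let $Z_X$ be the set of rational-valued probability
measures $z$ on $X$ whose support $\su z$ has finite diameter, and put
$\cH_X=\ell^2(Z_X)\otimes\cH$. If $L$ is a Hilbert space, an operator $T$ on
$\cH_X\otimes L$ is a $Z_X\times Z_X$ matrix. Taking suprema over the pairs
with $T_{zw}\ne0$, define its \emph{width}, \emph{displacement} and
\emph{oscillation} by
\begin{gather*}
\wid T=\sup\diam(\su z\cup\su w),\qquad
\dis T=\sup d_{\mathrm{Haus}}(\su z,\su w),\\
\osc T=\sup\|z-w\|_1 .
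\end{gather*}
All three are subadditive on products, and $\wid(ET)\le\wid T+2\dis E$.

Let $\cM_X$ be the $*$-algebra of operators on $\cH_X$ of finite displacement.
It acts on $\cH_X\otimes L$ through the first factor. For finite $F\subset X$,
let $\chi_F\in\cM_X$ be multiplication by the indicator function of
$\{z:\su z\subset F\}$. If $\dis E\le c$, then
$\chi_FE=\chi_FE\chi_{N_c(F)}$. We call $T$ \emph{locally compact} if
$\chi_FT\chi_F\in\cK(\cH_X)\otimes B(L)$ for all finite $F$, where the tensor
product is the spatial $C^*$-tensor product.

\begin{definition}
A \emph{coefficient algebra} on $X$ is a $C^*$-algebra $R$ of locally compact
operators on some $\cH_X\otimes L$ such that $\cM_XR\subset R$. Its
\emph{obstruction algebra} $\cO(X;R)$ is the sup-norm closure of the bounded,
uniformly continuous paths $(T_t)_{t\ge1}$ in $R$ with
\begin{equation}\label{paths}
T_1=0,\qquad\sup_t\wid T_t<\infty,\qquad\lim_{t\to\infty}\osc T_t=0 .
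\end{equation}
The space $X$ is \emph{acyclic} if $K_*(\cO(X;R))=0$ for every $R$.
\end{definition}

All proper left-invariant metrics on a group give the same coefficient
algebras and the same obstruction algebras.

\begin{proposition}\label{dictionary}
A finitely generated group $X$ satisfies \eqref{conj} for all stable coarse
algebras if and only if it is acyclic.
\end{proposition}

\begin{proof}
We have $X\subset Z_s\subset Z_X$, so $U$ and the $u_g$ are partial isometries
in $\cM_X$. Representing $\cA$ faithfully on a Hilbert space $L$ represents the
operators of Section~\ref{sec:def} isometrically on $\cH_X\otimes L$. For a
coefficient algebra $R$, let $\Gamma_R$ consist of the elements of $R$ supported
on $\{(x,x):x\in X\}$.

\emph{Each $\Gamma_R$ is a stable coarse algebra.} It is a $C^*$-subalgebra of
$\ell^\infty(X,\cK\otimes B(L))$. It satisfies (2) and (3) because partial
translations and $\ell^\infty(X,B(\cH))$ lie in $\cM_X$. Its image under
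evaluation at $x$ is a $C^*$-algebra, independent of $x$ by (2), and a
$\cK$-bimodule by (3). This image is therefore $\cK\otimes\cA$ for a
$C^*$-algebra $\cA\subset B(L)$, which gives (1).

\emph{Each stable $\Gamma$ is some $\Gamma_R$.} Let $R$ be the closed span of
$\cM_X\Gamma\cM_X$. Its elements are locally compact. The compression of an
element of $\cM_X$ to $\ell^2(X)\otimes\cH$ is a finite sum $\sum a_gu_g$ with
$a_g\in\ell^\infty(X,B(\cH))$. By (2) and (3), it follows that $R$ is an algebra
and that the diagonal part of the compression of any element of $R$ lies in
$\Gamma$. So $R$ is a coefficient algebra and $\Gamma_R=\Gamma$.

Now let $\Gamma=\Gamma_R$, and let $T$ have finite width and be supported in
$Z_s\times Z_s$. Write $UTU^*=\sum f_gu_g$ with $f_g$ diagonal. Partition $X$
into finitely many sets $C$, each consisting of sufficiently separated points,
and let $p_C$ be the corresponding projections. Then
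$f_g=\sum_Cp_CUTU^*u_g^*p_C$. Hence $T\in R$ if and only if all $f_g\in R$, which
by \eqref{fourier} means $T\in\mathbb C[P_s(X);\Gamma]$.

As $P_s(X)$ is finite-dimensional, its spherical and $\ell^1$ metrics are
uniformly equivalent. So propagation tends to $0$ if and only if oscillation
does. A path with this property has bounded width for large $t$, and after a
piecewise linear approximation it has bounded width for all $t$. Thus
$\cO(X;R)$ is the closure of $\bigcup_sC^*_{L,0}(P_s(X);\Gamma)$, and continuity
of $K$-theory completes the proof.
\end{proof}

We shall use two elementary facts about a $C^*$-algebra $B$; see
\cite[Section~2.7]{WY20}.
\begin{enumerate}[(K1)]
\item If $\alpha,\beta\colon B\to B$ are $*$-homomorphisms with orthogonal
ranges, then $(\alpha+\beta)_*=\alpha_*+\beta_*$ on $K_*(B)$.
\item If $v$ is a partial isometry in the multiplier algebra of $B$ and
$v^*v\alpha(b)=\alpha(b)$ for all $b$, then $(\Ad v\circ\alpha)_*=\alpha_*$.
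\end{enumerate}
Any bounded, uniformly continuous path in $\cM_X$ with bounded displacement and
with oscillation tending to $0$ is a multiplier of $\cO(X;R)$.

\subsection{Permanence under coarse retracts}

A map of spaces is \emph{controlled} if it sends pairs at distance at most $s$
to pairs at distance at most $s'(s)<\infty$, for every $s<\infty$. We call $X$ a
\emph{coarse retract} of $Y$ if there are controlled maps $f\colon X\to Y$ and
$g\colon Y\to X$ with $\sup_xd(x,gf(x))<\infty$.

An isometry $\cH_X\to\cH_Y$ \emph{covers} a map $\phi\colon Z_X\to Z_Y$ if it
sends each $\delta_z\otimes\cH$ into $\delta_{\phi(z)}\otimes\cH$. Since $Z_X$ is
countable, any countable family of maps can be covered by isometries with
pairwise orthogonal ranges.

\begin{lemma}\label{retract}
A coarse retract of an acyclic space is acyclic.
\end{lemma}

\begin{proof}
Let $f,g$ be as above, with $Y$ acyclic and $c=\sup_xd(x,gf(x))$. Pushing
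measures forward extends $f$ and $g$ to $\ell^1$-contractions between $Z_X$ and
$Z_Y$. Cover these by isometries $V$ and $W$. For $E\in\cM_Y$ we have
$WEV\in\cM_X$, and hence $V^*EV=(WV)^*(WEV)\in\cM_X$.

Given a coefficient algebra $R$ on $X$, let $R'$ be the closed span of
$\cM_YVRV^*\cM_Y$. By the previous remarks it is a $C^*$-algebra and
$WR'W^*\subset R$. Its elements are locally compact because $f$ is
finite-to-one. We obtain $*$-homomorphisms
\[
\cO(X;R)\xrightarrow{\ \Ad V\ }\cO(Y;R')\xrightarrow{\ \Ad W\ }\cO(X;R).
\]
The middle algebra has zero $K$-theory, so it suffices to prove that $\Ad(WV)$
induces an isomorphism.

Let $\cS$ be the closure of the bounded \emph{sequences} $(T_n)_{n\ge1}$ in $R$
with bounded width and $\osc T_n\to0$. Restricting paths to $t=2,3,\dots$ gives
an exact sequence
\[
0\to C_0((0,1),\cS)\to\cO(X;R)\to\cS\to0 .
\]
Here surjectivity follows by linear interpolation, and a path $T$ in the kernel
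corresponds to $\theta\mapsto(T_{n+\theta})_n$. The sequence is compatible with
$\Ad(WV)$. By the five lemma, it is enough to show that $\Ad(WV)$ induces the
identity on $K_*(\cS)$.

For $0\le j\le n$, cover the $\ell^1$-contractions
\[
z\longmapsto\Bigl(1-\frac jn\Bigr)z+\frac jn\,gf(z)
\]
by isometries $V_{n,j}$ with orthogonal ranges. They have displacement at most
$c$. Define endomorphisms of $\cS$ by
\begin{align*}
\alpha(T)_n&=\sum_{j=0}^{n-1}V_{n,j}T_nV_{n,j}^*,&
\beta_0(T)_n&=V_{n,0}T_nV_{n,0}^*,\\
\alpha'(T)_n&=\sum_{j=1}^{n}V_{n,j}T_nV_{n,j}^*,&
\beta_1(T)_n&=V_{n,n}T_nV_{n,n}^* .
\end{align*}
Then $\beta_0+\alpha'=\alpha+\beta_1$, and both sums are orthogonal. The partial
isometries
\[
\sum_{j<n}V_{n,j+1}V_{n,j}^*,\qquad V_{n,0},\qquad V_{n,n}(WV)^*
\]
have displacement at most $2c$ and oscillation at most $2/n$, so they define
multipliers of $\cS$. They conjugate $\alpha$ to $\alpha'$, the identity to
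$\beta_0$, and $\Ad(WV)$ to $\beta_1$, respectively. By (K1) and (K2),
$\Ad(WV)_*=\beta_{1*}=\beta_{0*}=\mathrm{id}$.
\end{proof}

\subsection{Families of copies}

For a countable set $J$, let $X\times J$ be the union of copies of $X$ indexed
by $J$, placed at infinite distance from each other.

\begin{lemma}\label{copies}
A point is acyclic. If $X$ is acyclic, then so is $X\times J$.
\end{lemma}

\begin{proof}
For a point, \eqref{paths} only says $T_1=0$. Extend paths by zero to $t<1$.
The shift $\tau(T)_t=T_{t-1}$ is homotopic to the identity, by uniform
continuity. Choose isometries $V_0,V_1,\dots$ of $\cH$ with orthogonal ranges
and put $\alpha(T)_t=\sum_nV_nT_{t-n}V_n^*$, a finite sum for each $t$. Then
$\alpha=\Ad V_0+\Ad\bigl(\sum_n V_{n+1}V_n^*\bigr)\circ\alpha\circ\tau$. Hence
$\alpha_*=\mathrm{id}+\alpha_*$, and the $K$-theory vanishes.

Now let $R$ be a coefficient algebra on $X\times J$, acting on
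$\cH_{X\times J}\otimes L$. We have $Z_{X\times J}=Z_X\times J$. Identifying
$\cH$ with $\cH\otimes\cH$, we may write
\[
\cH_{X\times J}\otimes L=\cH_X\otimes L',\qquad
L'=\cH\otimes\ell^2(J)\otimes L,
\]
and then $\cM_X\subset\cM_{X\times J}$. Let $R'$ be the closure of the set of
finite width elements of $R$ that are locally compact as operators on
$\cH_X\otimes L'$. This is a coefficient algebra on $X$. Its elements preserve
each copy of $X$, so $\cO(X;R')\subset\cO(X\times J;R)$.

The measures with a given finite support form a totally bounded set. We can
therefore choose maps $\phi_n\colon Z_X\to Z_X$ with $\su{\phi_n(z)}=\su z$ and
$\|\phi_n(z)-z\|_1\le1/n$ that take finitely many values on each set
$\{z:\su z=F\}$. Fix a unit vector $\xi\in\cH$. Cover the maps
$\phi_n\times\mathrm{id}_J$ by isometries $V_n$ with orthogonal ranges contained
in $\ell^2(Z_X)\otimes\xi\otimes\cH\otimes\ell^2(J)$. Put
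\[
V_{n+\theta}=\cos(\pi\theta/2)\,V_n+\sin(\pi\theta/2)\,V_{n+1},
\qquad0\le\theta\le1 .
\]
The path $V=(V_t)$ is an isometric multiplier of $\cO(X\times J;R)$. For each
$t$ and each finite $F\subset X$, there is a finite rank projection $p$ on
$\cH_X$ with $\chi_FV_t=p\chi_FV_t$. So $V_tTV_t^*\in R'$ for every $T\in R$ of
finite width, and $\Ad V$ takes values in $\cO(X;R')$. By (K2), the identity of
$K_*(\cO(X\times J;R))$ factors through $K_*(\cO(X;R'))=0$.
\end{proof}

\section{Coverings and vanishing of $K$-theory}\label{sec:van}

In this section we show that acyclicity can be checked on coverings with a
fixed number of colours and arbitrarily large Lebesgue number.

\begin{definition}
An \emph{$(m,k)$-cover} of a space $X$ is a list of families
$\cU_1,\dots,\cU_m$, each consisting of pairwise disjoint subsets of $X$, such
that every ball of radius $k$ lies in a member of some $\cU_i$. For
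$\emptyset\ne\sigma\subset\{1,\dots,m\}$, the \emph{$\sigma$-pieces} are the
nonempty sets $\bigcap_{i\in\sigma}U_i$ with $U_i\in\cU_i$. Let $X_\sigma$ be
their disjoint union, where each piece keeps the metric of $X$ and distinct
pieces are at infinite distance.
\end{definition}

\begin{theorem}\label{vanishing}
Suppose there is an $m$ such that, for every $k$, the space $X$ has an
$(m,k)$-cover for which all the $X_\sigma$ are acyclic. Then $X$ is acyclic.
\end{theorem}

\begin{proof}
Fix a coefficient algebra $R$, and write $\cO=\cO(X;R)$ and
$I=C_0((0,1)^m)\otimes\cO$. We prove that $K_1(I)=0$. This suffices: appending
an empty family replaces $m$ by $m+1$, so both $K$-groups of $\cO$ vanish by
Bott periodicity. For each integer $k\ge1$, choose an $(m,2k)$-cover as in the
hypothesis. We mostly omit $k$ from the notation for it.

\medskip\noindent\emph{Step 1: an algebra of functions on the cube.}
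Let $R_\sigma$ consist of those $T\in R$ such that $\su z\cup\su w$ lies in a
single $\sigma$-piece whenever $T_{zw}\neq0$. This is a coefficient algebra on
$X_\sigma$, so $\cO_\sigma=\cO(X_\sigma;R_\sigma)$ has zero $K$-theory. With
$\cO_\emptyset=\cO$, we have $\cO_\sigma\subset\cO_\tau$ whenever
$\tau\subset\sigma$. For $q\in[0,1]^m$ put $\sigma(q)=\{i:q_i=1\}$, and define
\[
C_k=\bigl\{F\in C_0((0,1]^m,\cO):F(q)\in\cO_{\sigma(q)}
\text{ for all }q\bigr\}.
\]
Let $I_j\subset C_k$ be the ideal of functions vanishing wherever
$|\sigma(q)|>j$. Then $I_0=I$ and $I_m=C_k$. For $j\ge1$, restriction to the open
faces of codimension $j$ gives
\[
I_j/I_{j-1}\cong\bigoplus_{|\sigma|=j}C_0((0,1)^{m-j})\otimes\cO_\sigma .
\]
For surjectivity, note that $f\otimes b$ in the summand $\sigma$ lifts to
$q\mapsto\bigl(\prod_{i\in\sigma}q_i\bigr)f((q_i)_{i\notin\sigma})\,b$. These
quotients have zero $K$-theory, so
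\begin{equation}\label{cubeiso}
K_*(I)\to K_*(C_k)\quad\text{is an isomorphism for every }k.
\end{equation}

\noindent\emph{Step 2: almost central functions.}
Let $\theta\colon[0,\infty]\to[0,1]$ be $0$ on $[0,1]$, affine on $[1,2]$ and $1$
on $[2,\infty]$. With the convention $\sup\emptyset=0$, put
\[
h_i(x)=\sup_{U\in\cU_i}\theta\bigl(d(x,X\setminus U)/k\bigr).
\]
These functions are $1/k$-Lipschitz and $\max_ih_i=1$. If $h_i(x)>0$, then
$B(x,k)$ lies in a member of $\cU_i$. Extend $h_i$ to $Z_X$ by evaluating it at
a fixed point $\bar z\in\su z$. For $f\in C_0((0,1)^m)$, extended by zero to the
closed cube, and $(\lambda,q)\in[0,1]\times[0,1]^m$, let $\pi_k(f)(\lambda,q)$
be multiplication by
\[
z\longmapsto
f\bigl((1-\lambda h_1(z))q_1,\dots,(1-\lambda h_m(z))q_m\bigr).
\]
This depends norm continuously on $(\lambda,q)$. So $\pi_k$ is a
$*$-homomorphism into the multipliers of $D=C([0,1]^{m+1},\cO)$. Regard $\cO$ as
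the constant functions in $D$. We claim that
\begin{equation}\label{central}
\lim_{k\to\infty}\|[\pi_k(f),b]\|=0\qquad(b\in\cO).
\end{equation}

Suppose that $\varphi\colon Z_X\to\mathbb R$ is bounded and
$|\varphi(z)-\varphi(w)|\le\varepsilon$ whenever $T_{zw}\ne0$. Let $p_j$ be the
indicator function of $\{j\varepsilon\le\varphi<(j+1)\varepsilon\}$, and let
$\varphi'=\sum_jj\varepsilon p_j$. Then $\|\varphi-\varphi'\|\le\varepsilon$ and
\[
[\varphi',T]=\varepsilon\sum_j\bigl(p_{j+1}Tp_j-p_jTp_{j+1}\bigr),
\]
so $\|[\varphi,T]\|\le4\varepsilon\|T\|$. To prove \eqref{central}, we may
assume that $f$ is real and that $b$ satisfies \eqref{paths} with width at most
$s$. Then $|h_i(z)-h_i(w)|\le s/k$ whenever $(b_t)_{zw}\neq0$. Since $f$ is
uniformly continuous, the estimate applies with $\varepsilon\to0$ as
$k\to\infty$, uniformly in $\lambda$, $q$ and $t$. This proves the claim.

\medskip\noindent\emph{Step 3: the homotopy.}
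By \eqref{central} and nuclearity of $C_0((0,1)^m)$, there is a $*$-homomorphism
\[
\Phi\colon I\to\prod_kD\Big/\bigoplus_kD,\qquad
\Phi(f\otimes b)=(\pi_k(f)b)_k .
\]
At $\lambda=0$ it is the diagonal embedding of $I$. At $\lambda=1$ it is zero,
because at each $z$ some $h_i(z)$ equals $1$, and $f$ vanishes when one of its
arguments is $0$.

Put $D_k=C([0,1],C_k)\subset D$. If $b$ satisfies \eqref{paths} with width at
most $k$, then $\pi_k(f)b\in D_k$. Indeed, it vanishes when some $q_i=0$.
Suppose that $\pi_k(f)(\lambda,q)b_t$ has a nonzero $(z,w)$ entry and that
$q_i=1$. Then $h_i(z)>0$, since $f$ vanishes when its $i$th argument is $1$. So
$\su z\cup\su w\subset B(\bar z,k)$ lies in a member of $\cU_i$. This holds for
all $i\in\sigma(q)$, whence $\pi_k(f)(\lambda,q)b\in\cO_{\sigma(q)}$. By
density, $\Phi$ takes values in $\prod_kD_k/\bigoplus_kD_k$.

Represent a class in $K_1(I)$ by a unitary $1+a$ with $a\in M_n(I)$. Lift
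$\Phi(a)$ to a bounded sequence $a_k\in M_n(D_k)$. Then $1+a_k$ is invertible
for large $k$, while $\|a_k(0)-a\|\to0$ and $\|a_k(1)\|\to0$. So for large $k$
the class of $1+a$ vanishes in $K_1(C_k)$. By \eqref{cubeiso} it vanishes in
$K_1(I)$.
\end{proof}

\section{Relatively hyperbolic groups, the cusped graph and the proof of
Theorem~\ref{main}}\label{sec:rel}

In this section we reduce Theorem~\ref{main} to two geometric lemmas. From now
on $G$ and $H_1,\dots,H_N$ are as in that theorem.

Each $H_i$ is finitely generated \cite[Proposition~2.29]{Osi06}. Choose a
finite symmetric generating set $S$ of $G$ such that $S\cap H_i$ generates $H_i$
for all $i$. A \emph{peripheral coset} is a left coset $P$ of some $H_i$,
labelled by $i$. It carries the word metric $d_P$ given by $S\cap H_i$.

The \emph{cusped graph} $\cX$ is obtained from the Cayley graph of $(G,S)$ by
adding, for each $P$, the vertices $(x,n)_P$ with $x\in P$ and $n\ge1$. We call
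this set of vertices the \emph{horoball} over $P$, and write $(x,0)_P=x$. For
$n\ge1$, the vertex $(x,n)_P$ is joined to $(x,n-1)_P$, and to every $(y,n)_P$
with $0<d_P(x,y)\le2^n$. The graph $\cX$ is connected and locally finite, and
$G$ acts on it by left multiplication. Let $d$ be its path metric. The following
is one of the equivalent definitions of relative hyperbolicity; see
\cite{Hru10} for a comparison of them.

\begin{theorem}[{\cite[Theorem~3.25]{GM08}}]\label{cusped}
The graph $\cX$ is Gromov hyperbolic. That is, there is an integer $\delta\ge0$
such that all vertices $w,x,y,z$ satisfy
\begin{equation}\label{four}
d(w,x)+d(y,z)\le\max\{d(w,y)+d(x,z),\ d(w,z)+d(x,y)\}+\delta .
\end{equation}
\end{theorem}

We give $G$ and the $H_i$ the restrictions of $d$, which are proper and
left-invariant. The two lemmas below are proved in Section~\ref{sec:proofs}.
The first is well known.

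\begin{lemma}\label{peripheral}
Each $H_i$ is a coarse retract of $G$.
\end{lemma}

\begin{lemma}\label{cover}
There is an $m>N$ with the following property. For every integer $k\ge1$ there
are an $(m,k)$-cover of $G$ and a number $\rho$ such that:
\begin{enumerate}[(a)]
\item for $i\le N$, each member of $\cU_i$ is within Hausdorff distance $\rho$
of a left coset of $H_i$;
\item for distinct $i,j\le N$, members of $\cU_i$ do not meet members of
$\cU_j$;
\item for $i>N$, each member of $\cU_i$ has diameter at most $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{dictionary}, we must show that $G$ is acyclic if and only
if all the $H_i$ are. If $G$ is acyclic, so is each $H_i$, by
Lemmas~\ref{retract} and~\ref{peripheral}.

Conversely, assume that the $H_i$ are acyclic, and consider a cover from
Lemma~\ref{cover}. If $\sigma=\{i\}$ with $i\le N$, then by (a) nearest point
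maps and left translations make $G_\sigma$ a coarse retract of
$H_i\times\cU_i$. For any other $\sigma$, the $\sigma$-pieces have diameter at
most $\rho$, by (b) and (c). Then $G_\sigma$ is a coarse retract of
$\{\mathrm{pt}\}\times J$, where $J$ is the set of pieces. In both cases
$G_\sigma$ is acyclic by Lemmas~\ref{retract} and~\ref{copies}. So $G$ is
acyclic by Theorem~\ref{vanishing}.
\end{proof}

\section{Proof of Lemmas~\ref{peripheral} and~\ref{cover}}\label{sec:proofs}

In this section we derive both lemmas from \eqref{four}. We write
$|x|=d(e,x)$, where $e$ is the identity of $G$.

\subsection{Horoballs}

\begin{lemma}\label{horoball}
Let $o\in G$, and let $P$ be a peripheral coset.
\begin{enumerate}[(i)]
\item If $a\in P$ is nearest to $o$, then
$d(a,x)\le d(o,x)-d(o,P)+\delta+1$ for all $x\in P$.
\item If $P'\ne P$ is another peripheral coset and $x\in G$ is within distance
$c$ of both, then
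$d(o,x)\le\max\{d(o,P),d(o,P')\}+c+\delta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in P$ be nearest to $o$, and put $\xi=(a,n)_P$. A path from $G$ to $\xi$
must pass through $P$ and then use at least $n$ more edges, so
$d(o,\xi)=d(o,P)+n$. Given $x\in G$, we have $d(x,\xi)\le d(x,P)+n+1$ for all
large $n$, because any two vertical rays over $P$ are eventually adjacent or
equal. Take $n$ this large.

For (i), inequality \eqref{four} and $d(o,a)\le d(o,x)$ give
\begin{align*}
d(o,\xi)+d(a,x)&\le\max\{d(o,a)+d(\xi,x),\ d(o,x)+d(\xi,a)\}+\delta\\
&\le d(o,x)+n+1+\delta .
\end{align*}
For (ii), define $\xi'$ over $P'$ in the same way, with the same large $n$. Then
$d(\xi,\xi')\ge2n$, and \eqref{four} gives
\begin{align*}
d(o,x)+2n&\le\max\{d(o,\xi)+d(x,\xi'),\ d(o,\xi')+d(x,\xi)\}+\delta\\
&\le\max\{d(o,P),d(o,P')\}+2n+c+1+\delta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{peripheral}]
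Let $p(x)$ be a point of $H_i$ nearest to $x\in G$. Then $p$ fixes $H_i$. We have
$d(x,p(y))\le d(x,y)+d(y,H_i)\le2d(x,y)+d(x,H_i)$. Lemma~\ref{horoball}(i) now
gives $d(p(x),p(y))\le2d(x,y)+\delta+1$, so $p$ is controlled.
\end{proof}

\subsection{Annuli}

\begin{lemma}\label{labels}
There is an integer $M\ge1$ such that, for every integer $r\ge1$, one can assign
to each $x\in G$ a label $\ell(x)$, which is an element of $G$ or a peripheral
coset, so that $d(x,\ell(x))\le2r$ and at most $M$ labels occur on each ball of
radius $r$ in $G$.
\end{lemma}

\begin{proof}
Put $t(x)=\max\{0,\,r\lfloor|x|/r\rfloor-r\}$. Choose a geodesic in $\cX$ from
$e$ to $x$, and let $x'$ be its vertex with $|x'|=t(x)$. Then $d(x,x')\le2r$.
Set $\ell(x)=x'$ if $x'\in G$, and $\ell(x)=P$ if $x'$ is in the horoball over
$P$. In the second case the geodesic passes through $P$ between $x'$ and $x$. So
$d(x,\ell(x))\le2r$ in both cases.

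Write $(x|y)=\frac12(|x|+|y|-d(x,y))$. By \eqref{four},
\[
(x|z)\ge\min\{(x|y),(y|z)\}-\delta/2 .
\]
Suppose that $d(x,y)\le2r$ and $t(x)=t(y)=t$. If $t=0$, then $x'=y'=e$.
Otherwise $|x|,|y|\ge t+r$, so $(x|y)\ge t$. Since $(x'|x)=(y|y')=t$, two
applications of the inequality give $(x'|y')\ge t-\delta$, that is,
$d(x',y')\le2\delta$.

On a ball of radius $r$, the function $t$ takes at most three values. The
corresponding points $x'$ therefore lie in three balls of radius $2\delta$ in
$\cX$. If such a ball misses $G$, then, being connected, it lies in one horoball
and contributes one label. If it meets $G$, it lies in a translate of the finite
ball $B_{\cX}(e,4\delta)$. So we may take $M=3\,\#B_{\cX}(e,4\delta)$.
\end{proof}

\subsection{The covering}

\begin{proof}[Proof of Lemma~\ref{cover}]
Let $m=N+M$. Given $k$, put
\[
r=2Mk,\qquad c=3r+2k,\qquad\kappa=c+\delta+1,
\]
and let $\ell$ be the labelling of Lemma~\ref{labels} for this $r$. All balls
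below are balls in $G$.

\medskip\noindent\emph{The peripheral families.}
For each peripheral coset $P$, choose $a_P\in P$ nearest to $e$, and set
\[
U_P=\{x\in G: d(x,P)\le c,\ |x|>d(e,P)+\kappa\}.
\]
These sets are pairwise disjoint by Lemma~\ref{horoball}(ii). For $i\le N$, let
$\cU_i$ consist of the nonempty $U_P$ with $P$ a coset of $H_i$. Then (b) holds.
Moreover, for $x\in G$,
\begin{equation}\label{rest}
d(x,P)\le c\ \text{ and }\ x\notin U_P\quad\Longrightarrow\quad
d(x,a_P)\le3\kappa .
\end{equation}
Indeed, choose $y\in P$ with $d(x,y)\le c$. Then $|y|\le d(e,P)+\kappa+c$, so
$d(a_P,y)\le2\kappa$ by Lemma~\ref{horoball}(i).

By definition $U_P\subset N_c(P)$, which proves (a) when $H_i$ is finite. If
$H_i$ is infinite, fix $h\in H_i$ with $|h|>6\kappa$. For each $x\in P$, one of
$x$ and $xh$ lies in $U_P$ by \eqref{rest}. Hence $P\subset N_{|h|}(U_P)$, and (a)
holds again.

\medskip\noindent\emph{The bounded families.}
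Let $Y$ be the union of those balls of radius $k$ that are contained in no
$U_P$. For $1\le j\le M$, let $\cU_{N+j}$ be the partition of $Y$ into the level
sets of the set-valued function
\[
\Lambda_j(y)=\ell\bigl(B(y,(2j-1)k)\bigr).
\]
Suppose that $B(x,k)$ is contained in no $U_P$, so that it lies in $Y$. The
$M+1$ nonempty sets $\ell(B(x,2jk))$, $0\le j\le M$, increase with $j$ and have
at most $M$ elements. So two consecutive ones agree, say those with indices
$j-1$ and $j$. For $y\in B(x,k)$ we have
\[
B(x,(2j-2)k)\subset B(y,(2j-1)k)\subset B(x,2jk).
\]
Thus $\Lambda_j$ is constant on $B(x,k)$, and this ball lies in a member of
$\cU_{N+j}$. We have therefore constructed an $(m,k)$-cover.

It remains to prove (c). Let $U\in\cU_{N+j}$, and fix a label $\lambda$ in the
common value of $\Lambda_j$ on $U$. Every $y\in U$ satisfies
$d(y,\lambda)\le3r$. If $\lambda\in G$, then $\diam U\le6r$. Suppose instead that
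$\lambda$ is a coset $P$. As $y\in Y$, there is an $x\notin U_P$ with
$d(x,y)\le2k$. Then $d(x,P)\le c$, so $d(y,a_P)\le3\kappa+2k$ by \eqref{rest}.
Hence $\diam U\le6\kappa+4k$.
\end{proof}

\end{document}
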